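\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}\ }

\title{Phase selection by self-interacting diffusions:\\
large deviations, mixing time and a one-particle method\\
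for non-convex mean field energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion that interacts with its own exponentially weighted past is known to
approximate the invariant measure of a McKean--Vlasov dynamics when the mean
field energy is convex and of finite rank. We treat non-convex energies of
arbitrary strength and rank with finitely many phases, a class that contains all
two-body interactions with two bounded derivatives. As the forgetting rate tends
to zero, the stationary law of the memory satisfies a large deviation principle
and concentrates on local minimizers of the free energy. We also find the exact
exponential order of the mixing time. The selected minimizer need not be global:
in a Curie--Weiss model, the particle settles in a phase whose free energy
exceeds the minimum by an arbitrarily large amount. Finally, for every energy in
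the class, we correct this defect by coupling the particle to finitely many slow
noisy variables. The corrected dynamics still uses one particle, and it selects
the global minimizers.
\end{abstract}

\section{Introduction}

This paper determines what a single self-interacting particle samples when the
McKean--Vlasov dynamics
\begin{equation}\label{eq:mkv}
\dd X_t=b\bigl(\Law(X_t),X_t\bigr)\dd t+\dd B_t,
\qquad b(m,x)=-\nabla_x\frac{\delta F}{\delta m}(m,x),
\end{equation}
has several invariant measures. These measures are the critical points of the
free energy $\cF(m)=F(m)+\frac12\int m\log m$. In statistical mechanics and in
mean field optimization one wants the global minimizers of $\cF$, and the usual
$N$-particle approximation finds them. Indeed, by Sanov's theorem and Varadhan's
lemma, the empirical measure of its Gibbs state satisfies a large deviation
principle (LDP) with speed $N$ and rate $2(\cF-\min\cF)$.

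A cheaper approximation replaces the $N$ particles by the past of one. With
uniform weights on the past, this gives the self-interacting diffusions of
Bena\"im, Ledoux and Raimond \cite{BLR}. Their occupation measure approximates
the invariant measure of \eqref{eq:mkv} when the interaction is weak
\cite{DJL,CP}. For generic symmetric two-body interactions on a compact
manifold, it converges to a local minimizer of $\cF$, and each local minimizer
has positive probability \cite{BR}. Du, Ren, Suciu and Wang \cite{DRSW} proposed
instead to let the memory fade:
\begin{equation}\label{eq:si}
\dd X_t=b(m_t,X_t)\dd t+\dd B_t,\qquad
\dd m_t=\lambda(\delta_{X_t}-m_t)\dd t .
\end{equation}
They proved that \eqref{eq:si} has a unique stationary measure, even when
\eqref{eq:mkv} has several invariant ones, and that it is reached within a time
$e^{O(1/\lambda)}$. If $F$ is convex and depends on finitely many observables,
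they showed that this measure approaches the minimizer of $\cF$ as
$\lambda\to0$. For a ferromagnetic Curie--Weiss model they obtained concentration
near the critical points, and left open whether the minimizers of the free energy
are selected \cite[Section~4]{DRSW}.

We answer this question, with no assumption of convexity, weak interaction or
finite rank. Theorem~\ref{thm:ldp} gives an LDP for the stationary memory with
speed $1/\lambda$, and shows that only local minimizers of $\cF$ are selected.
Theorem~\ref{thm:mix} shows that the mixing time is $e^{(\Gamma+o(1))/\lambda}$
for an explicit $\Gamma$, which is positive exactly when there are at least two
stable phases. The rate function, however, is not the free energy. In
Theorem~\ref{thm:cw} we exhibit a Curie--Weiss model, within the class considered
in \cite{DRSW}, in which \eqref{eq:si} selects a phase far above the ground state.
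Thus the self-interacting approximation and the particle approximation have
different limits.

Our last result repairs the method. We add to \eqref{eq:si} a finite-dimensional
variable that moves more slowly than the memory and carries its own noise.
Theorem~\ref{thm:thermo} shows that such a variable can always be chosen so that
the stationary memory converges to the global minimizers of $\cF$. The phases
then have the same exponential weights as in the Gibbs state of $N=1/\lambda$
particles.

The form of the rate function comes from the theory of Freidlin and Wentzell
\cite{FW}. For a finite-dimensional slow variable driven by a fast motion, that
theory was developed by Freidlin \cite{Freidlin} and Kifer \cite{Kifer}. Large
deviations for self-interacting chains on a finite set, with uniform weights, are
studied in \cite{BWZ,BC}. That state-dependent noise can reorder metastable
states is an old observation of Landauer \cite{Landauer}, and Azizian, Iutzeler,
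Malick and Mertikopoulos \cite{AIMM} analyzed the analogous selection problem for
stochastic gradient descent. We identify the rate function by balancing fluxes
across cuts, an idea of Puhalskii \cite{Puh}. His theorem requires that nearby
points can be joined exactly at small cost. This fails here, because the slow
variable is a measure that never entirely loses its initial value. Two estimates
take the place of this controllability: the square root of the action is
Lipschitz in the initial memory, uniformly in the time horizon, and the action
dominates the increase of the free energy.

The slow noisy variable is borrowed from temperature-accelerated molecular
dynamics \cite{MVE}. Leclerc and Monmarch\'e \cite{LM} recently coupled such a
variable to a particle system in order to sample all local minimizers of a free
energy. Here it is coupled to one particle, its temperature vanishes, and we show
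that finitely many coordinates suffice for every energy in our class.

The main results are stated in Section~\ref{sec:main} and applied to the
Curie--Weiss model in Section~\ref{sec:cw}. Theorems~\ref{thm:ldp},
\ref{thm:mix} and \ref{thm:thermo} are proved in Sections~\ref{sec:ldp},
\ref{sec:mix} and \ref{sec:thermo}. Two independent technical results are proved
in the appendices. As in \cite{DRSW}, the word ``invariant'' refers to
\eqref{eq:mkv} and the word ``stationary'' to the self-interacting processes.

\section{Main results}\label{sec:main}

We first describe the stationary measure of \eqref{eq:si}, then the time needed
to reach it, and finally the corrected dynamics. We write
$\cP=\cP(\R^d)$ and $\langle f,m\rangle=\int f\dd m$, and denote the relative
entropy by $H$. The space $\cP$ carries the complete metric
\[
\sd(m,m')=\sup\bigl\{\langle f,m-m'\rangle:\
|f(x)-f(x')|\le|x-x'|\wedge1\bigr\},
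\]
which induces weak convergence. We have $\sd\le1$, and $\sd^2\le H/2$ by
Pinsker's inequality. The letters $C$, $c$ denote positive constants that do not
depend on $\lambda$.

\subsection{Large deviations of the stationary measure}

\begin{assu}[Regularity]\label{as:reg}
The energy is $F(m)=\langle U,m\rangle+F_0(m)$, where:
\begin{enumerate}
\item $U\in C^2(\R^d)$ has bounded Hessian, the probability measure
$\gamma\propto e^{-2U}$ satisfies a log-Sobolev inequality, and for some
$\kappa>0$, $M\ge0$,
\[
\bigl(\nabla U(x)-\nabla U(x')\bigr)\cdot(x-x')\ge\kappa|x-x'|^2-M|x-x'|;
\]
\item $F_0$ has a linear functional derivative $v(m,x)$ such that $v$,
$\nabla v$ and $\nabla^2v$ are bounded, and
\[
|v(m,x)-v(m',x)|+|\nabla v(m,x)-\nabla v(m',x)|\le L\,\sd(m,m').
\]
\end{enumerate}
\end{assu}

The drift is then $b=-\nabla U-\nabla v$. By \cite[Theorem~1 and
Corollary~2]{DRSW}, the process \eqref{eq:si} has a unique stationary measure
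under which $X$ is integrable. We denote by $\Pi^\lambda$ the stationary law of
$m$. The second equation of \eqref{eq:si} shows that the stationary law of $X$ is
$\int m\,\Pi^\lambda(\mathrm dm)$. Shifting $\cF$ by a constant, we set
\[
\cF(m)=F_0(m)+\tfrac12H(m|\gamma),\qquad
\hat m\propto e^{-2v(m,\cdot)}\gamma,\qquad
\cC=\{m\in\cP:\hat m=m\}.
\]
The function $\cF$ has compact sublevel sets. The set $\cC$ is compact, since
$\hat m\le C\gamma$, and it is the set of invariant measures of \eqref{eq:mkv}.

\begin{assu}[Finitely many phases]\label{as:fin}
The set $\cC$ is a disjoint union of compact sets $K_1,\dots,K_n$, and any two
points of $K_i$ are joined by an arc in $K_i$ of finite $\sd$-length.
\end{assu}

We call the sets $K_i$ \emph{phases}. A phase is \emph{stable} if all its points
are local minimizers of $\cF$. Degenerate critical points and continuous
symmetries are allowed. The following proposition, proved in
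Appendix~\ref{app:an}, shows that Assumption~\ref{as:fin} holds automatically for
the usual energies. Here $C^2_b$ is the space of $C^2$ functions that are bounded
together with their first two derivatives.

\begin{prop}\label{prop:an}
Let $U$ be as in Assumption~\ref{as:reg} and let
\[
F_0(m)=\Phi\bigl(\langle k_1,m^{\otimes n_1}\rangle,\dots,
\langle k_p,m^{\otimes n_p}\rangle\bigr),
\]
where $\Phi$ is real analytic on $\R^p$ and $k_i\in C^2_b(\R^{dn_i})$. Then
Assumptions~\ref{as:reg} and \ref{as:fin} hold. In particular they hold for every
two-body kernel in $C^2_b$.
\end{prop}

The cost per unit time for the particle to have occupation measure $\nu$, while
the memory is frozen at $m$, is
\[
\cI(\nu|m)=\frac18\int\Bigl|\nabla\log\frac{\mathrm d\nu}{\mathrm d\hat m}\Bigr|^2\dd\nu
=\frac12\int\bigl|\nabla g+g\nabla v(m,\cdot)\bigr|^2\dd\gamma
\]
if $\nu=g^2\gamma$ with $0\le g\in H^1(\gamma)$, and $\cI(\nu|m)=\infty$
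otherwise.

\begin{defn}[Action and quasi-potential]\label{def:V}
A path $\varphi\in C([0,T];\cP)$ has \emph{control} $(\nu_s)_{s\le T}$, a
measurable family in $\cP$, if
\[
\varphi_s=e^{-s}\varphi_0+\int_0^se^{r-s}\nu_r\dd r .
\]
Its \emph{action} is $S_T(\varphi)=\int_0^T\cI(\nu_s|\varphi_s)\dd s$. A path
without a control has infinite action. We set
\[
V_0(p,q)=\inf\{S_T(\varphi):T\ge0,\ \varphi_0=p,\ \varphi_T=q\},\qquad
V(p,q)=\lim_{\delta\downarrow0}\ \inf_{\sd(q',q)<\delta}V_0(p,q').
\]
\end{defn}

We shall see that $V(p,q)$ takes the same value $V(K_i,q)$ for all $p\in K_i$,
and the same finite value $V_{ij}$ for all $(p,q)\in K_i\times K_j$. Let
$\widetilde W_i$ be the minimum of $\sum_{j\to k}V_{jk}$ over the spanning trees
of $\{1,\dots,n\}$ directed towards the root $i$, and put
\begin{equation}\label{eq:tree}
W_i=\widetilde W_i-\min_j\widetilde W_j .
\end{equation}
A \emph{cut} is a non-empty proper subset $A$ of $\{1,\dots,n\}$. For a vector
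$J=(J_i)$, we write
\[
Q_J(A)=\min_{i\in A,\ j\notin A}(J_i+V_{ij}).
\]

\begin{thm}\label{thm:ldp}
Let Assumptions~\ref{as:reg} and \ref{as:fin} hold.
\begin{enumerate}
\item As $\lambda\to0$, the measures $\Pi^\lambda$ satisfy the LDP on $\cP$ with
speed $1/\lambda$ and good rate function
\[
W(m)=\min_i\bigl(W_i+V(K_i,m)\bigr).
\]
We have $W=W_i$ on $K_i$, and $Q_W(A)=Q_W(A^c)$ for every cut $A$.
\item The set $\{W=0\}$ is a union of stable phases. In particular, the
complement of any neighborhood of the local minimizers of $\cF$ has
$\Pi^\lambda$-measure $O(e^{-c/\lambda})$.
\end{enumerate}
\end{thm}

\begin{rem}[One stable phase]
If $\cF$ has a single local minimizer $m_*$, then $\Pi^\lambda\to\delta_{m_*}$,
however many saddle points there are. So the method of \cite{DRSW} is consistent
well beyond convexity and finite rank.
\end{rem}

\subsection{Mixing time}

The memory always keeps a trace of $m_0$, so we measure mixing through the future
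of the particle. Let
\[
\cG_\lambda=\bigl\{(x,m):|x|\le1/\lambda,\ \langle|\cdot|,m\rangle\le1/\lambda\bigr\}.
\]
This set carries all of the stationary measure except a mass
$e^{-c/\lambda^2}$. Let $\Delta_\lambda(t)\in[0,1]$ be the supremum, over pairs of
initial states in $\cG_\lambda$, of the total variation distance between the two
laws of $(X_u)_{u\ge t}$. It is non-increasing in $t$. We set
$t_{\rm mix}(\lambda)=\inf\{t\ge1:\Delta_\lambda(t)\le1/4\}$.

\begin{thm}\label{thm:mix}
Under Assumptions~\ref{as:reg} and \ref{as:fin},
\[
\lim_{\lambda\to0}\lambda\log t_{\rm mix}(\lambda)=\Gamma
:=\max_{A}\Bigl\{Q_W(A)-\max\Bigl(\min_{i\in A}W_i,\ \min_{i\notin A}W_i\Bigr)\Bigr\},
\]
where $A$ ranges over the cuts, and $\Gamma=0$ if $n=1$. Moreover, $\Gamma>0$ if
and only if there are at least two stable phases.
\end{thm}

Thus the exponential dependence on $1/\lambda$ in \cite[Theorem~1]{DRSW} cannot
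be avoided when two stable phases coexist.

\subsection{Selecting the global minimizers}

Fix $\ell\in C^2_b(\R^d;\R^D)$ and let $B'$ be a Brownian motion in $\R^D$
independent of $B$. Consider
\begin{equation}\label{eq:thermo}
\begin{aligned}
\dd X_t&=b(m_t,X_t)\dd t
+\nabla\ell(X_t)^\top\bigl(Z_t-\langle\ell,m_t\rangle\bigr)\dd t+\dd B_t,\\
\dd m_t&=\lambda(\delta_{X_t}-m_t)\dd t,\\
\dd Z_t&=\lambda^2\bigl(\langle\ell,m_t\rangle-Z_t\bigr)\dd t+\lambda^{3/2}\dd B'_t .
\end{aligned}
\end{equation}
When $Z$ is frozen at $z$, the first two lines are \eqref{eq:si} for the free
energy $\cF_z$ below. We write $\hat m_z$ for the corresponding Gibbs measure:
\[
\cF_z(m)=\cF(m)+\tfrac12|\langle\ell,m\rangle-z|^2,\qquad
\hat m_z\propto e^{2(z-\langle\ell,m\rangle)\cdot\ell}\,\hat m,\qquad
G(z)=\min_{\cP}\cF_z .
\]
Note that $\min G=\min\cF$.

\begin{defn}
The map $\ell$ is \emph{admissible} if, for all $z\in\R^D$ and all $m$, $m'$ of
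finite free energy,
\begin{equation}\label{eq:adm}
\cF_z(m')-\cF_z(m)\ge\tfrac14H(m'|\hat m_z)-\tfrac34H(m|\hat m_z).
\end{equation}
\end{defn}

This is a weak form of the entropy bounds that hold for convex energies
\cite{Chizat,NWS}. In particular, $\ell$ is admissible whenever
$F_0+\frac12|\langle\ell,\cdot\rangle|^2$ is convex; see \eqref{eq:breg}. If
$F_0=\Phi(\langle\ell_0,\cdot\rangle)$ with $\ell_0\in C^2_b$ and $\nabla^2\Phi$
bounded, a multiple of $\ell_0$ has this property.

\begin{thm}\label{thm:thermo}
Under Assumptions~\ref{as:reg} and \ref{as:fin}, there is an admissible $\ell$
with values in a finite-dimensional space. For every admissible $\ell$, the
dynamics \eqref{eq:thermo} has a stationary measure for all small $\lambda$.
Under any choice of stationary measures, as $\lambda\to0$:
\begin{enumerate}
\item $Z$ satisfies the LDP with speed $1/\lambda$ and good rate function
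$2(G-\min\cF)$;
\item $\sd(m,\argmin\cF)\to0$ in probability.
\end{enumerate}
\end{thm}

\begin{rem}[Scope]
The proof shows that $G(\langle\ell,m\rangle)=\cF(m)$ for $m\in\cC$. Hence the
rate of each phase is the same as for the $N$-particle Gibbs measure.
Theorem~\ref{thm:thermo} concerns stationary measures and makes no claim of
polynomial running time. For an energy with no special structure, the dimension
$D$ given by our construction may be very large. We also do not compute the
relative weights of phases that have the same exponential rate.
\end{rem}

\section{A Curie--Weiss model}\label{sec:cw}

Let $d=1$ and let $\ell\in C^2_b(\R)$ be odd and increasing. Following
\cite[Section~4]{DRSW}, consider
\[
F(m)=\tfrac12\langle x^2,m\rangle-\tfrac12\langle\ell,m\rangle^2 .
\]
Here $\gamma=\mathcal N(0,1/2)$ and $\cF(m)=\frac12H(m|\gamma)-\frac12y^2$, where
$y=\langle\ell,m\rangle$. Proposition~\ref{prop:an} applies. The paramagnetic
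state $\gamma$ is always invariant, and $\cF(\gamma)=0$.

If $\sigma^2:=\Var_\gamma\ell>1/2$, then $\gamma$ is not a local minimizer,
because the measure proportional to $e^{2h\ell}\gamma$ has free energy
$\sigma^2(1-2\sigma^2)h^2+o(h^2)$. Suppose that there are exactly two other
invariant measures $m_\pm$. Then Theorem~\ref{thm:ldp} and symmetry give
$\Pi^\lambda\to\frac12(\delta_{m_+}+\delta_{m_-})$, as expected. When $\gamma$ is
locally stable, the conclusion can be very different.

\begin{thm}\label{thm:cw}
Let $\ell(x)=3R\tanh^3(x/R)$ with $R\ge20$. Then
\[
\min\cF\le\cF(\gamma)-R^2,\qquad\text{but}\qquad\{W=0\}=\{\gamma\}.
\]
Hence $\Pi^\lambda\to\delta_\gamma$, and the stationary law of $X$ converges to
$\gamma$. Moreover, $\Gamma\le137/R^2$.
\end{thm}

\begin{proof}
Direct differentiation gives
\[
|\ell(x)|\le\min(3R,\,3x^2/R),\qquad
0\le\ell'(x)\le\min(9/4,\,9x^2/R^2),\qquad|\ell''|\le7/R .
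\]

\step{Step 1: The ground state}
For $m=\mathcal N(2R,1/2)$ we have $H(m|\gamma)=4R^2$ and
$y\ge3R\tanh^32-9/(4\sqrt2)\ge5R/2$. Therefore $\cF(m)\le-R^2$.

\step{Step 2: Leaving $\gamma$ is expensive}
Suppose $|y|\le R/14$. Then $\hat m\propto e^{-w}$, where $w=x^2-2y\ell$ satisfies
$w'(0)=0$ and $w''\ge1$. Integration by parts gives
$\langle x^2,\hat m\rangle\le1$ and $\langle x^4,\hat m\rangle\le3$. By the
Poincar\'e inequality, the map $y\mapsto\langle\ell,\hat m\rangle$ has slope
$2\Var_{\hat m}\ell\le486/R^4<1$. So $\gamma$ is the only invariant measure in this
region, and it forms a phase, which we label $1$. By the Bakry--\'Emery criterion,
$\frac14H(\nu|\hat m)\le\cI(\nu|m)$ throughout the region.

On the boundary $|y|=R/14$ we have $\langle x^2,m\rangle\ge R^2/42$. Since
$H(m|\gamma)\ge\frac12\langle x^2,m\rangle-\frac12\log2$, it follows that
$\cF(m)\ge R^2/294-0.18$. Every path from $\gamma$ to a small neighborhood of
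another phase reaches this boundary. Lemma~\ref{lem:ent} below, applied with
$\alpha=1/2$ up to the first such time, yields
\[
V_{1j}\ge R^2/588-0.09\qquad(j\ne1).
\]

\step{Step 3: Returning to $\gamma$ is cheap}
Start from any $m$ and use the constant control $\nu_s=\gamma$. Then
$\langle\ell,\varphi_s\rangle=e^{-s}y$ and $\varphi_s\to\gamma$, so
\[
V(m,\gamma)\le\int_0^\infty\tfrac12e^{-2s}y^2\langle\ell'^2,\gamma\rangle\dd s
\le\frac14\cdot9R^2\cdot\frac{81}{R^4}\cdot\frac34\le\frac{137}{R^2}.
\]

\step{Step 4: Conclusion}
The identity $Q_W(A)=Q_W(A^c)$ for $A=\{1\}$ gives
\[
\min_{j\ne1}W_j-W_1\ge\frac{R^2}{588}-0.09-\frac{137}{R^2}>0 .
\]
By Theorem~\ref{thm:ldp}, $\{W=0\}=\{\gamma\}$. Finally, every cut $A$ not
containing $1$ satisfies $Q_W(A)\le\min_AW_i+137/R^2$, which bounds $\Gamma$.
\end{proof}

The mechanism is visible in Step~3. The interaction is flat near the origin, so
the particle can wait there at almost no cost while its memory fades, however
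deep the ferromagnetic phase is. In the particle system, the same transition
requires a macroscopic number of particles to leave that phase. For this model
$\ell$ itself is admissible, so \eqref{eq:thermo} with $D=1$ selects the
ferromagnetic ground states.

\section{Proof of Theorem~\ref{thm:ldp}}\label{sec:ldp}

We study the action, prove the LDP on finite time intervals, and then pass to the
stationary measure. The theorem is deduced in the last subsection.

\subsection{Action and free energy}

By the Holley--Stroock perturbation lemma, there is $\alpha>0$ such that
\begin{equation}\label{eq:lsi}
\tfrac\alpha2H(\nu|\hat m)\le\cI(\nu|m)\qquad\text{for all }\nu,m\in\cP .
\end{equation}
Given a path $\varphi$ of finite action and $p\in\cP$, let $\varphi^p$ be the path
with the same control started from $p$. Then
$\varphi^p_s-\varphi_s=e^{-s}(p-\varphi_0)$. The triangle inequality in
$L^2(\mathrm ds\otimes\gamma)$ gives, for every $T$,
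\begin{equation}\label{eq:restart}
\sd(\varphi^p_s,\varphi_s)=e^{-s}\sd(p,\varphi_0),\qquad
\bigl|S_T(\varphi^p)^{1/2}-S_T(\varphi)^{1/2}\bigr|\le\tfrac L2\,\sd(p,\varphi_0).
\end{equation}

The paths of zero action solve $\dot\varphi=\hat\varphi-\varphi$. They exist from
every initial point, because $m\mapsto\hat m$ is Lipschitz in total variation.
This flow is the entropic fictitious play of \cite{CRW}, where $\cF$ is shown to
be a Lyapunov function for it. The next lemma extends that fact to all paths.

\begin{lem}\label{lem:ent}
If $\cF(\varphi_0)<\infty$ and \eqref{eq:lsi} holds for $m=\varphi_s$, $s\le T$,
then
\[
\cF(\varphi_T)-\cF(\varphi_0)+\frac12\int_0^TH(\varphi_s|\hat\varphi_s)\dd s
\le\alpha^{-1}S_T(\varphi).
\]
\end{lem}

\begin{proof}
We may assume $S_T(\varphi)<\infty$. Put $h(s)=H(\varphi_s|\gamma)$ and
$k(s)=H(\nu_s|\gamma)$. The function $k$ is integrable by \eqref{eq:lsi}. By
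convexity of the entropy,
$h(s)\le e^{r-s}h(r)+\int_r^se^{u-s}k(u)\dd u$ for $r\le s$. In other words,
$e^sh(s)-\int_0^se^uk(u)\dd u$ is non-increasing, and therefore
$h(T)-h(0)\le\int_0^T(k-h)\dd s$. Since $v$ is Lipschitz in $m$, we also have
\[
F_0(\varphi_T)-F_0(\varphi_0)
=\int_0^T\langle v(\varphi_s,\cdot),\nu_s-\varphi_s\rangle\dd s .
\]
Together these give
\[
\cF(\varphi_T)-\cF(\varphi_0)\le\frac12\int_0^T
\bigl(H(\nu_s|\hat\varphi_s)-H(\varphi_s|\hat\varphi_s)\bigr)\dd s,
\]
and we conclude by \eqref{eq:lsi}.
\end{proof}

Applying the lemma to $\psi=\varphi^\gamma$ and using \eqref{eq:restart}, we find
that every path $\varphi$ of finite action, whatever its initial point, satisfies
\begin{equation}\label{eq:rec}
\sd(\varphi_s,\psi_s)\le e^{-s},\qquad
\int_0^TH(\psi_s|\hat\psi_s)\dd s\le C\bigl(1+S_T(\varphi)\bigr).
\end{equation}
The constant depends only on the bounds in Assumption~\ref{as:reg}.

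\begin{lem}\label{lem:V}
\begin{enumerate}
\item $V$ is the lower semicontinuous envelope of $V_0$ on $\cP\times\cP$ and
satisfies the triangle inequality. It is finite on $\cC\times\cC$ and vanishes on
each $K_i\times K_i$.
\item If $\cF(p)<\infty$, then $V(p,q)\ge\alpha(\cF(q)-\cF(p))$. In particular,
$\cF$ takes a constant value $\cF_i$ on $K_i$.
\item For every neighborhood $N$ of $\cC$, a path spends a time at most
$C_N(1+S_T(\varphi))$ outside $N$.
\item If $K_i$ is stable, then $V(K_i,q)>0$ for all $q\notin K_i$. If it is not,
then $V_{ij}=0$ for some $j$ with $\cF_j<\cF_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:restart}, a small change of the initial point causes a small
change of the end point and of the action, uniformly in $T$. This gives the first
claim and, by concatenation, the triangle inequality. If $q\in\cC$, the constant
path at $q$ has zero action. Restarting it from $p$ and letting $T\to\infty$, we
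get $V(p,q)\le L^2\sd(p,q)^2/4$. Cutting an arc in $K_i$ of length $l$ into $k$
equal pieces, we bound $V$ between its end points by $L^2l^2/(4k)$, which tends
to zero.

(2) This follows from Lemma~\ref{lem:ent} and the lower semicontinuity of $\cF$.

(3) If $H(m_k|\hat m_k)\to0$, then $\sd(m_k,\hat m_k)\to0$. The sequence
$(\hat m_k)$ is tight and $m\mapsto\hat m$ is continuous, so
$\sd(m_k,\cC)\to0$. Thus $H(m|\hat m)$ is bounded away from zero outside any
neighborhood of $\cC$, and \eqref{eq:rec} gives the claim.

(4) Every local minimizer belongs to $\cC$, by Lemma~\ref{lem:ent} applied to the
path of zero action starting from it. Let $K_i$ be stable. Then $\cF\ge\cF_i$ on
an open neighborhood of $K_i$ that meets no other phase. A point of this
neighborhood where $\cF=\cF_i$ is a local minimizer, so it lies in $K_i$. Since
$\cF$ has compact sublevel sets, its infimum over $\{\sd(\cdot,K_i)=r\}$ exceeds
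$\cF_i$ for all small $r>0$. Take $r<\sd(q,K_i)$ and apply Lemma~\ref{lem:ent} up
to the time at which a path reaches this set. We obtain $V(K_i,q)>0$.

If $K_i$ is not stable, there are $p_k\to p\in K_i$ with $\cF(p_k)<\cF_i$. By (3),
the path of zero action from $p_k$ has a limit point $q_k\in\cC$. We have
$V(p_k,q_k)=0$ and $\cF(q_k)<\cF_i$. Along a subsequence, the points $q_k$ converge
within one phase $K_j$. Lower semicontinuity gives $V_{ij}=0$.
\end{proof}

\subsection{Large deviations on finite time intervals}

We begin with moment bounds, stated so as to cover \eqref{eq:thermo} too. Suppose
that the drift of $X$ differs from $-\nabla U$ by a vector of norm at most
$\zeta$, and let $\cL$ be the generator. Put $f(x)=\sqrt{1+|x|^2}$ and
$\Psi(x,m)=f(x)+\frac\kappa{2\lambda}\langle f,m\rangle$. Since
$x\cdot\nabla U(x)\ge\kappa|x|^2-C|x|$, we have
\begin{equation}\label{eq:f}
\cL f+\tfrac12|\nabla f|^2\le-\kappa f+C(1+\zeta).
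\end{equation}
For $\lambda\le\min(1,\kappa/2)$ and $0<a\le\kappa/4$, we get
\[
\cL e^{\Psi}\le e^\Psi\bigl(C(1+\zeta)-\lambda\Psi\bigr),\qquad
\cL e^{a|x|^2}\le ae^{a|x|^2}\bigl(C(1+\zeta^2)-\kappa|x|^2\bigr).
\]
Distinguishing large and small values of $\Psi$ and of $|x|$, we deduce
\begin{equation}\label{eq:lyap}
\cL e^\Psi\le-e^\Psi+e^{C(1+\zeta)/\lambda},\qquad
\cL e^{a|x|^2}\le-e^{a|x|^2}+Ce^{Ca\zeta^2}.
\end{equation}
For \eqref{eq:si}, $\zeta$ is a constant. Gr\"onwall's lemma then shows that, for
initial states in $\cG_\lambda$ and $t\ge\lambda^{-3}$,
\begin{equation}\label{eq:mom}
\E e^{a|X_t|^2}\le C,\qquad
\E\exp\Bigl(\frac\kappa{2\lambda}\langle|\cdot|,m_t\rangle\Bigr)\le e^{C/\lambda}.
\end{equation}
The same bounds hold in stationarity. Indeed, $\cL u\le-u+g$ implies
$\E u\le\E g$ under any stationary measure for which $u\ge0$ is a.s.\ finite: apply
Gr\"onwall's lemma conditionally on the initial state, truncate $u$, and let
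$t\to\infty$. We use this first for $e^{a|x|^2}$, and then for $e^\Psi$, which is
finite because $\E\langle f,m\rangle=\E f(X)$. By \eqref{eq:mom}, the laws of $m_t$
are exponentially tight, and
$\PP((X_t,m_t)\notin\cG_\lambda)\le e^{-c/\lambda^2}$.

\begin{lem}\label{lem:path}
Suppose that, along a sequence $\lambda\to0$, the initial memory satisfies the LDP
with speed $1/\lambda$ and good rate $J$, and that
$\lambda\log\PP(|X_0|>1/\lambda)\to-\infty$. Then $(m_{s/\lambda})_{s\le T}$
satisfies the LDP in $C([0,T];\cP)$ with good rate $J(\varphi_0)+S_T(\varphi)$. The
same holds for two copies driven by independent Brownian motions, with the sum of
the two actions.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the space of measures $\mu=\mathrm ds\,\nu_s(\mathrm dx)$ on
$[0,T]\times\R^d$ with $\nu_s\in\cP$, under the weak topology. Let
$\varphi[m,\mu]$ be the path with control $\nu$ started from $m$, and write
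$S(m,\mu)$ for its action. The map $(m,\mu)\mapsto\varphi[m,\mu]$ is continuous and
injective. If $\mu^\lambda=\mathrm ds\,\delta_{X_{s/\lambda}}(\mathrm dx)$, then
$m_{s/\lambda}=\varphi_s[m_0,\mu^\lambda]$. By the contraction principle, it is
enough to prove the LDP for $(m_0,\mu^\lambda)$ with rate $J(m)+S(m,\mu)$.

By \eqref{eq:f},
$\E\exp(\kappa\int_0^{T/\lambda}f(X_t)\dd t)\le e^{C(1+T)/\lambda}$ whenever
$|X_0|\le1/\lambda$. So the pair is exponentially tight, and it remains to prove
matching local bounds \cite[Theorem~4.1.11]{DZ}.

\step{Step 1: Upper bound}
For $\phi\in C_c^\infty(\R^d)$, let
$h_\phi(m,\cdot)=\frac12\Delta\phi+b(m,\cdot)\cdot\nabla\phi+\frac12|\nabla\phi|^2$.
We use the Donsker--Varadhan formula for a reversible diffusion \cite{DV},
\[
\cI(\nu|m)=\sup_{\phi\in C_c^\infty}\langle-h_\phi(m,\cdot),\nu\rangle .
\]
For a step function $s\mapsto\phi_s\in C_c^\infty$, put
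\[
\Theta_\phi(m,\mu)=-\int_0^T
\bigl\langle h_{\phi_s}(\varphi_s[m,\mu],\cdot),\nu_s\bigr\rangle\dd s .
\]
This function is continuous, and $S=\sup_\phi\Theta_\phi$. To see the latter,
restrict the Donsker--Varadhan supremum to a countable family containing $0$, use
monotone convergence to pass to finite subfamilies, and approximate by finite
unions of intervals the sets of times at which each member is optimal.

On each interval where $\phi$ is constant,
$\exp(\phi(X_t)-\int^th_\phi(m_u,X_u)\dd u)$ is a martingale. Hence
$\E e^{\Theta_\phi(m_0,\mu^\lambda)/\lambda}\le C_\phi$ for every initial state. If
$u<S(m,\mu)$, choose $\phi$ and a neighborhood $O\times O'$ of $(m,\mu)$ on which
$\Theta_\phi>u$. Then $\PP(\mu^\lambda\in O')\le C_\phi e^{-u/\lambda}$ for all
initial states with $m_0\in O$.

\step{Step 2: Lower bound}
Let $S(m,\mu)<u$ and let $O'$ be an open neighborhood of $\mu$. Write
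$\nu_s=g_s^2\gamma$, so that $g\in L^2([0,T];H^1(\gamma))$. Both $\mu$ and
$S(m,\mu)$ depend continuously on $g$ in this space. By density, we may assume that
$g_s=e^{\chi_s}$, where $\chi$ is a step function of time and each $\chi_s$ is
smooth and constant outside a compact set.

Let $\mathbb Q$ be the law under which $X$ has drift
$-\nabla U+\nabla\chi_{\lambda t}$. On each step, $X$ is a Markov diffusion with
invariant measure $\nu_s$. Reflection coupling \cite{Eberle} shows that its law at
time $t$, started from $x$, is within $C(1+|x|)e^{-ct}$ of $\nu_s$ in the
$1$-Wasserstein distance. Thus the average of a bounded Lipschitz function over a
time of order $1/\lambda$ has mean square error $O(\lambda\log(1/\lambda))$, when
$|X_0|\le1/\lambda$. Consequently, $\mu^\lambda\to\mu$ in $\mathbb Q$-probability,
uniformly over these initial points. By Girsanov's theorem,
\[
\lambda H(\mathbb Q|\PP)=\E_{\mathbb Q}\,\frac12\iint
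\bigl|\nabla\chi_s+\nabla v(\varphi_s[m_0,\mu^\lambda],\cdot)\bigr|^2\dd\mu^\lambda .
\]
The expression under the expectation is a bounded continuous function of
$(m_0,\mu^\lambda)$, equal to $S(m,\mu)$ at $(m,\mu)$. We now use the entropy
inequality
\begin{equation}\label{eq:entineq}
\mathbb Q(\mathcal E)\log\frac1{\PP(\mathcal E)}\le H(\mathbb Q|\PP)+\log2,
\end{equation}
valid for any event $\mathcal E$. It gives
$\PP(\mu^\lambda\in O')\ge e^{-u/\lambda}$ for small $\lambda$, uniformly over
$|X_0|\le1/\lambda$ and over $m_0$ in a neighborhood of $m$.

Integrating the two local bounds over the initial state proves the lemma. For two
copies, the conditional bounds multiply.
\end{proof}

\subsection{Balance of fluxes}

The following proposition will be used in the proofs of all three main theorems.
Let $(E,\sd)$ be a Polish space, equipped with non-negative actions $S_T$ on
$C([0,T];E)$ that add under concatenation. Define $V_0$ and $V$ as in
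Definition~\ref{def:V}. Let $K_1,\dots,K_n$ be disjoint compact sets with union
$\cC$. Let $(\xi_s)_{s\ge0}$ be continuous processes in $E$, indexed by a sequence
$\lambda\to0$, and let $\theta\in(0,\infty]$. We assume:
\begin{enumerate}
\item[(A1)] $V$ has the properties in Lemma~\ref{lem:V}(1).
\item[(A2)] For every compact set of initial points and every neighborhood of
$\cC$, the least action of a path that avoids this neighborhood during $[0,T]$
tends to infinity with $T$.
\item[(A3)] With speed $1/\lambda$, $\xi_0$ satisfies the LDP with good rate $J$,
and $(\xi_s)_{s\le T}$ satisfies the LDP with good rate
$J(\varphi_0)+S_T(\varphi)$ for every $T$.
\item[(A4)] For every $s$, the laws of $\xi$ and $\xi_{s+\cdot}$ differ in total
variation by an amount $\eta_\lambda$ with
$\limsup\lambda\log\eta_\lambda\le-\theta$.
\end{enumerate}
For a cut $A$, we denote by $N_A$ the open $\delta$-neighborhood of
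$\bigcup_{i\in A}K_i$.

\begin{prop}\label{prop:flux}
The function $\bar J=J\wedge\theta$ takes a constant value $J_i$ on $K_i$, with
$\min_iJ_i=0$. For every $q\in E$ and every cut $A$,
\begin{equation}\label{eq:bal}
\bar J(q)=\theta\wedge\min_i\bigl(J_i+V(K_i,q)\bigr),\qquad
\theta\wedge Q_J(A)=\theta\wedge Q_J(A^c).
\end{equation}
If the processes are stationary and $\theta=\infty$, then $(J_i)$ is given by the
tree formula \eqref{eq:tree}. In that case, for every $\eps>0$, all small $\delta$
and then all small $\lambda$,
\begin{equation}\label{eq:slow}
\PP(\xi_0\in N_A,\ \xi_s\in N_{A^c})\le(1+s)\,e^{-(Q_J(A)-\eps)/\lambda}
\qquad\text{for all }s\ge0 .
\end{equation}
\end{prop}

\begin{proof}
\step{Step 1: Reduction to the phases}
By the contraction principle and (A4),
\[
\bar J(q)=\theta\wedge\min\{J(\varphi_0)+S_T(\varphi):\varphi_T=q\}
\qquad\text{for every }T .
\]
So $\bar J(q)\le\bar J(p)+V_0(p,q)$. By lower semicontinuity the same holds with
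$V$, and $\bar J$ is constant on each $K_i$. Conversely, suppose $J(q)<\theta$. A
minimizing path starts in the compact set $\{J\le J(q)\}$ and has action at most
$J(q)$. By (A2), if $T$ is large, it passes through a point $p_\delta$ within
$\delta$ of $\cC$. Then $\bar J(p_\delta)+V_0(p_\delta,q)\le J(q)$. Letting
$\delta\to0$ and using (A1), we get the first identity in \eqref{eq:bal}. As
$\min J=0$, we have $\min_iJ_i=0$, and all the $J_i$ are finite.

\step{Step 2: An upper bound on the flux}
Fix $\eps>0$, and take $\delta$ so small that $\bar N_A$ and $\bar N_{A^c}$ are
disjoint. For $T,h>0$, let $\mathcal E_A$ be the closed set of paths on $[0,T+h]$
that either visit $\bar N_A$ and later $\bar N_{A^c}$, or avoid $N_A\cup N_{A^c}$
during an interval of length $T$. We claim that, for small $\delta$, then large
$T$, and any $h$,
\begin{equation}\label{eq:EA}
J(\varphi_0)+S_{T+h}(\varphi)\ge\theta\wedge Q_J(A)-\eps
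\qquad\text{on }\mathcal E_A .
\end{equation}
By Step~1, for every $r$ the left side is at least $\bar J(\varphi_r)$ plus the
action after time $r$. For a path going from $p\in\bar N_A$ to
$q\in\bar N_{A^c}$, it is therefore at least $\bar J(p)+V(p,q)$. This exceeds
$Q_J(A)-\eps$ for small $\delta$, by lower semicontinuity and compactness of $\cC$.
Now consider a path that avoids the neighborhoods during $[r,r+T]$. Either
$\bar J(\varphi_r)\ge\theta\wedge Q_J(A)-\eps$, or $\varphi_r$ lies in a fixed
compact sublevel set of $J$ and (A2) applies. This proves \eqref{eq:EA}.

\step{Step 3: Balance}
Let $\Lambda_s$ be the indicator of the event that $\xi$ visits
$\bar N_A\cup\bar N_{A^c}$ during $[s,s+T]$ and that its first such visit is to
$\bar N_A$. Then
\[
\{\xi_0\in N_A,\ \xi_h\in N_{A^c}\}\subset\{\Lambda_0>\Lambda_h\}
\subset\{\xi\in\mathcal E_A\},\qquad
\{\Lambda_0<\Lambda_h\}\subset\{\xi\in\mathcal E_{A^c}\}.
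\]
Moreover,
$\PP(\Lambda_0>\Lambda_h)-\PP(\Lambda_0<\Lambda_h)=\E\Lambda_0-\E\Lambda_h$, and
this difference is controlled by (A4). Suppose that $Q_J(A)=J_i+V_{ij}<\theta$,
with $i\in A$ and $j\notin A$. Choose a path from $K_i$ to $N_{A^c}$ of action at
most $V_{ij}+\eps$, and let $h$ be its duration. By (A3),
\[
e^{-(Q_J(A)+2\eps)/\lambda}\le\PP(\xi_0\in N_A,\ \xi_h\in N_{A^c})
\le\PP(\xi\in\mathcal E_{A^c})+\eta_\lambda
\]
for small $\lambda$. Using \eqref{eq:EA} for $A^c$, we obtain
$Q_J(A)\ge\theta\wedge Q_J(A^c)$. This is trivially true if $Q_J(A)\ge\theta$.
Exchanging $A$ and $A^c$ gives the second identity in \eqref{eq:bal}.

In the stationary case, split $[0,s]$ into $\lceil s\rceil$ equal intervals. If
$\Lambda_0>\Lambda_s$, then $\Lambda$ decreases across one of them. Thus
\eqref{eq:slow} follows from \eqref{eq:EA} with $h=1$.

\step{Step 4: Uniqueness}
Let two vectors $J$, $J'$ with minimum zero satisfy the balance equations with
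$\theta=\infty$. If $J-J'$ is not constant, let $A$ be the set where it attains its
minimum $u$. Then
\[
Q_J(A)=u+Q_{J'}(A)=u+Q_{J'}(A^c)<Q_J(A^c),
\]
a contradiction. Hence $J=J'$. Finally, \eqref{eq:tree} is a solution. Indeed, by
the Markov chain tree theorem \cite[Chapter~6]{FW}, the finite chain with jump
rates $e^{-V_{ij}/\lambda}$ has stationary weights $e^{-(W_i+o(1))/\lambda}$, and
its fluxes across each cut are equal.
\end{proof}

\subsection{Proving the theorem}

Let $\xi_s=m_{s/\lambda}$ be the stationary memory. By \eqref{eq:mom}, $\Pi^\lambda$
is exponentially tight. So every sequence $\lambda\to0$ has a subsequence along
which $\Pi^\lambda$ satisfies an LDP with a good rate $J$
\cite[Lemma~4.1.23]{DZ}. Lemmas~\ref{lem:V} and \ref{lem:path} verify (A1)--(A3),
and (A4) holds with $\theta=\infty$. Proposition~\ref{prop:flux} gives $J=W$,
whatever the subsequence. This proves the first claim.

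Suppose that $K_i$ is not stable, and let $A=\{k:\cF_k\ge\cF_i\}$. By
Lemma~\ref{lem:V}(4), $A$ is a cut and $Q_W(A)\le W_i$. By Lemma~\ref{lem:V}(2),
$Q_W(A^c)>0$. Hence $W_i>0$. Now if $W(m)=0$, then $W_i=V(K_i,m)=0$ for some $i$.
This phase is stable, and Lemma~\ref{lem:V}(4) gives $m\in K_i$. The exponential
bound follows because $W$ is a good rate function. \qed

\section{Proof of Theorem~\ref{thm:mix}}\label{sec:mix}

Fix an index $o$ with $W_o=0$. Since $Q_W(A)=Q_W(A^c)$, for $n\ge2$ we have
\begin{equation}\label{eq:Gamma}
\Gamma=\max_{A\not\ni o}\Bigl(Q_W(A)-\min_{i\in A}W_i\Bigr)\ge0 .
\end{equation}

\step{Step 1: Positivity of $\Gamma$}
If $K_i$ and $K_j$ are distinct stable phases with $W_i\ge W_j$, the cut $\{i\}$
gives $\Gamma\ge\min_{k\ne i}V_{ik}>0$. If there is only one stable phase, it is
$K_o$. Iterating Lemma~\ref{lem:V}(4), we get $V_{io}=0$ for all $i$, so
$\Gamma=0$ by \eqref{eq:Gamma}.

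\step{Step 2: Lower bound}
We may assume $\Gamma>0$. Let $A$ be an optimal cut, $0<\eps<\Gamma/3$, and
$\delta$ as in \eqref{eq:slow}. As $\Pi^\lambda$ concentrates near $\cC$, we may
exchange $A$ and $A^c$, depending on $\lambda$, so that the
$\delta/2$-neighborhood of $\bigcup_{j\notin A}K_j$ has mass at least $1/3$. By
\eqref{eq:slow} and the LDP lower bound for $\Pi^\lambda(N_A)$, the stationary
process satisfies
\[
\PP(\xi_s\in N_{A^c}\mid\xi_0\in N_A)\le(1+s)\,e^{-(\Gamma-2\eps)/\lambda}.
\]
Put $t=e^{(\Gamma-3\eps)/\lambda}$ and $s=\lambda t+\log(4/\delta)$. Up to an error
$\delta/4$, the measure $\xi_s$ is a function of $(X_u)_{u\ge t}$. Consider the
event that this function is within $3\delta/4$ of $\bigcup_{j\notin A}K_j$. It has
probability at least $1/3$ in stationarity, and probability $o(1)$ given
$\xi_0\in N_A$. Both initial laws give mass $1-o(1)$ to $\cG_\lambda$. Hence
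$\Delta_\lambda(t)\ge1/3-o(1)$, and
$\liminf\lambda\log t_{\rm mix}\ge\Gamma$.

\step{Step 3: Two copies come close}
Fix $\theta>\Gamma$, $\eps>0$ and $m_*\in K_o$. Run two independent copies from any
states in $\cG_\lambda$. Let $\tau$ be independent of them and uniform on
$[\lambda^{-3},\lambda^{-3}+e^{\theta/\lambda}]$. We claim that, for small
$\lambda$ and uniformly in the initial states,
\begin{equation}\label{eq:meet}
\PP\bigl(\sd(m_\tau,m_*)<\sqrt\eps,\ \sd(m'_\tau,m_*)<\sqrt\eps\bigr)
\ge e^{-\eps/\lambda}.
\end{equation}
We apply Proposition~\ref{prop:flux} on $\cP^2$, with the sum of the two actions
and the phases $K_i\times K_j$. Conditions (A1) and (A2) follow from
\eqref{eq:restart} and Lemma~\ref{lem:V}. The quasi-potential between phases is the
sum of the two quasi-potentials, since a path can wait at its initial point at no
cost. Two independent stationary copies show that
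$\mathbf W_{(i,j)}=W_i+W_j$ satisfies the balance equations.

Let $\mathbf o=(o,o)$. Every cut $A$ of the product with $\mathbf o\notin A$
satisfies
\begin{equation}\label{eq:depth}
Q_{\mathbf W}(A)\le\min_A\mathbf W+\Gamma .
\end{equation}
Indeed, let $(i,j)$ minimize $\mathbf W$ over $A$. If $(o,j)\notin A$, apply
\eqref{eq:Gamma} to $\{k:(k,j)\in A\}$. Otherwise apply it to $\{k:(o,k)\in A\}$.

Suppose that \eqref{eq:meet} fails along a sequence, and put
$\xi_s=(m_{\tau+s/\lambda},m'_{\tau+s/\lambda})$. Condition (A4) holds. By
\eqref{eq:mom} and Lemma~\ref{lem:path}, (A3) holds along a subsequence, with a rate
$J$ such that $J_{\mathbf o}>0$. Choose $\mathbf k$ with $J_{\mathbf k}=0$ and let
\[
A=\{\mathbf i:J_{\mathbf i}\le\mathbf W_{\mathbf i}-\mathbf W_{\mathbf k}\}.
\]
This set contains $\mathbf k$ but not $\mathbf o$. By \eqref{eq:depth},
\[
Q_J(A)\le Q_{\mathbf W}(A)-\mathbf W_{\mathbf k}\le\Gamma<\theta,\qquad
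Q_J(A^c)>Q_{\mathbf W}(A^c)-\mathbf W_{\mathbf k}\ge Q_J(A).
\]
This contradicts \eqref{eq:bal} and proves \eqref{eq:meet}.

\step{Step 4: Coupling}
We use an asymptotic coupling in the spirit of \cite{HMS}. Let $X$ start from
$(x,m)$ and put $\widetilde X_t=X_t+(1-t)^+(x'-x)$. Let $\widetilde m_t$ be the
memory of $\widetilde X$ started from $m'$. Then
$\sd(m_t,\widetilde m_t)\le e^{-\lambda t}(\sd(m,m')+C\lambda)$, and the term
$C\lambda$ is absent if $x=x'$. By Girsanov's theorem, the law of $\widetilde X$ has
relative entropy at most
\[
\mathsf h=C\bigl(|x-x'|^2+\lambda^{-1}\sd(m,m')^2+\mathbf 1_{x\ne x'}\bigr)
\]
with respect to the process started from $(x',m')$. By the Bretagnolle--Huber
inequality, the two processes can be coupled so that their positions agree from
time $1$ onward with probability at least $e^{-\mathsf h}/2$.

\step{Step 5: Upper bound}
Given two initial states in $\cG_\lambda$, choose a deterministic value $t$ of
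$\tau$ for which \eqref{eq:meet} holds. By \eqref{eq:mom}, we may also require
$|X_t|^2,|X'_t|^2\le2\eps/(a\lambda)$, at the price of a factor $1/2$. By Step~4,
there is a coupling under which the positions agree on $[t+1,t+\lambda^{-3}]$ with
probability at least $\beta=e^{-C\eps/\lambda}$, where $C$ does not depend on
$\eps$.

On this event, the memories at time $t+\lambda^{-3}$ differ by at most
$e^{1-\lambda^{-2}}$. By the case $x=x'$ of Step~4 and Pinsker's inequality, the
laws of the two futures then differ by at most $e^{-c/\lambda^2}$. Off this event,
both states lie in $\cG_\lambda$, except with probability $e^{-c/\lambda^2}$. With
$t_*=2\lambda^{-3}+e^{\theta/\lambda}$, the Markov property gives
\[
\Delta_\lambda(t_*+u)\le(1-\beta)\Delta_\lambda(u)+Ce^{-c/\lambda^2}
\qquad(u\ge0).
\]
Iterating, we get $t_{\rm mix}\le\lceil2/\beta\rceil t_*$ for small $\lambda$. It
remains to let $\lambda\to0$, then $\eps\to0$ and $\theta\to\Gamma$. \qed

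\section{Proof of Theorem~\ref{thm:thermo}}\label{sec:thermo}

An admissible $\ell$ is constructed in Appendix~\ref{app:adm}. We fix one and show
that $Z$ behaves, at the scale of large deviations, like a reversible diffusion in
the potential $G$. For each $z$, the energy with $Z$ frozen at $z$ satisfies
Assumption~\ref{as:reg}, with bounds that are locally uniform in $z$.

\step{Step 1: The function $G$}
A minimizer of $\cF_z$ exists and satisfies $m=\hat m_z$. By \eqref{eq:adm}, this
equation has only one solution, which we call $\pi_z$, and
\begin{equation}\label{eq:sand}
\tfrac12\sd(m,\pi_z)^2\le\tfrac14H(m|\pi_z)\le\cF_z(m)-G(z)\le\tfrac34H(m|\hat m_z).
\end{equation}
Adding the lower bounds for $\cF_z(\pi_{z'})-G(z)$ and $\cF_{z'}(\pi_z)-G(z')$, we get
\[
\sd(\pi_z,\pi_{z'})^2\le(z-z')\cdot\langle\ell,\pi_z-\pi_{z'}\rangle .
\]
So $z\mapsto\pi_z$ is Lipschitz. By the envelope theorem,
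$\nabla G(z)=z-\langle\ell,\pi_z\rangle$, and this function is Lipschitz too.

If $\nabla G(z)=0$, then $\pi_z\in\cC$. Conversely, if $m\in\cC$ and
$z=\langle\ell,m\rangle$, then $m=\hat m_z$, so $m=\pi_z$ and $\nabla G(z)=0$. Thus
$m\mapsto\langle\ell,m\rangle$ is a Lipschitz bijection from $\cC$ onto the critical
set of $G$, and $G(\langle\ell,m\rangle)=\cF(m)$ on $\cC$. In particular,
$\pi_z\in\argmin\cF$ whenever $z\in\argmin G$.

\step{Step 2: Moments}
Solve the linear equation for $Z$, either from $Z_0=0$ or in stationarity. We find
$|Z_t|\le\|\ell\|_\infty+|\Xi_t|$, where $\Xi_t$ is a centered Gaussian vector with
covariance at most $\lambda/2$ times the identity. We may therefore use
\eqref{eq:lyap} with $\zeta=C(1+|Z_t|)$ and $a$ small. The process is Feller, so the
Krylov--Bogoliubov argument gives a stationary measure. Every stationary measure
satisfies \eqref{eq:mom}, and $Z$ is exponentially tight. Hence the set
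\[
\cG_{\lambda,R}=\bigl\{(x,m,z):|x|\le1/\lambda,\
\langle|\cdot|,m\rangle\le R,\ |z|\le R\bigr\}
\]
has a complement of stationary measure at most $e^{-(cR-C)/\lambda}$, for fixed $R$
and small $\lambda$.

\step{Step 3: The memory follows $\pi_Z$}
Put $e_t=\sd(m_t,\pi_{Z_t})$ and fix $R,\delta>0$. We claim that for some $T_0$,
\begin{equation}\label{eq:block}
\eps_\lambda:=\sup_{\cG_{\lambda,R}}\PP\Bigl(\frac\lambda{T_0}
\int_0^{T_0/\lambda}e_t\dd t>\delta\Bigr)\longrightarrow0,
\end{equation}
where the supremum is over initial states. For the dynamics frozen at any
$|z|\le R$, the bounds \eqref{eq:rec} and \eqref{eq:sand} give
$\int_0^T\sd(\varphi_s,\pi_z)^2\dd s\le C_R(1+S_T(\varphi))$. Choose
$T_0>8C_R/\delta^2$. Then the action exceeds $1$ on the closed set
\[
\mathcal E_z=\Bigl\{\varphi:\frac1{T_0}\int_0^{T_0}\sd(\varphi_s,\pi_z)\dd s\ge\delta/2\Bigr\}.
\]
By compactness, it suffices to prove \eqref{eq:block} along sequences of initial
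states for which $m_0$ converges and $Z_0\to z$. By Lemma~\ref{lem:path}, the
dynamics frozen at $z$ gives $\mathcal E_z$ probability at most
$e^{-1/(2\lambda)}$. For the true dynamics,
$\E\sup_{t\le T_0/\lambda}|Z_t-z|^2\to0$. By Girsanov's theorem, the true law of $X$
on $[0,T_0/\lambda]$ has relative entropy $o(1/\lambda)$ with respect to the frozen
one. Now \eqref{eq:entineq} shows that the true probability of $\mathcal E_z$ tends
to zero. Since $z\mapsto\pi_z$ is Lipschitz, \eqref{eq:block} follows.

From now on the process is stationary. By \eqref{eq:block} and Step~2,
$\E e_0\to0$. We need the stronger statement that, for all $T,\delta>0$,
\begin{equation}\label{eq:super}
\lambda\log\PP\Bigl(\int_0^Te_{s/\lambda^2}\dd s>3\delta T\Bigr)\longrightarrow-\infty .
\end{equation}
Cover $[0,T/\lambda^2]$ by $k=\lceil T/(\lambda T_0)\rceil$ consecutive blocks of
length $T_0/\lambda$. Call a block bad if it starts in $\cG_{\lambda,R}$ and the
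average of $e_t$ over it exceeds $\delta$. By the Markov property, there are at
least $\delta k$ bad blocks with probability at most $2^k\eps_\lambda^{\delta k}$.
Since $\eps_\lambda\to0$ and $k$ is of order $1/\lambda$, this is superexponentially
small. Some block starts outside $\cG_{\lambda,R}$ with probability at most
$ke^{-(cR-C)/\lambda}$. Outside these two events, the integral in \eqref{eq:super}
is at most $2\delta(T+\lambda T_0)$, because $e_t\le1$. As $R$ is arbitrary,
\eqref{eq:super} follows.

\step{Step 4: Large deviations of $Z$}
The process $\xi_s=Z_{s/\lambda^2}$ satisfies
\[
\dd\xi_s=-\nabla G(\xi_s)\dd s+r_s\dd s+\sqrt\lambda\dd B''_s,
\qquad|r_s|\le Ce_{s/\lambda^2},
\]
where $B''$ is a Brownian motion independent of $\xi_0$. By \eqref{eq:super} and
Gr\"onwall's lemma, $\xi$ is exponentially equivalent on $[0,T]$ to the solution of
the same equation without $r$. Take a subsequence along which $\xi_0$ satisfies an
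LDP with good rate $J$. Schilder's theorem and the contraction principle give (A3)
with
\[
S_T(\varphi)=\frac12\int_0^T|\dot\varphi_s+\nabla G(\varphi_s)|^2\dd s .
\]
We take the images of the $K_i$ as phases, and still denote them by $K_i$. Here
$V_0$ is finite and continuous, so $V=V_0$. If $\nabla G(q)=0$, the path
$q+e^{-s}(p-q)$ gives $V(p,q)\le C|p-q|^2$. Thus (A1) follows as in
Lemma~\ref{lem:V}. Condition (A2) follows from
\[
S_T(\varphi)\ge G(\varphi_T)-G(\varphi_0)+\frac12\int_0^T|\nabla G(\varphi_s)|^2\dd s,
\]
because $G$ is bounded below and $\nabla G(z)-z$ is bounded.

Reversing time shows that $2G(p)+V(p,q)=2G(q)+V(q,p)$. So the values of
$2(G-\min G)$ on the phases solve the balance equations. By the uniqueness in
Proposition~\ref{prop:flux}, they are the $J_i$. Therefore
\[
J(q)=\min_i\bigl(J_i+V(K_i,q)\bigr)
=2\bigl(G(q)-\min G\bigr)+\min_iV(q,K_i)=2\bigl(G(q)-\min G\bigr),
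\]
where the last equality is obtained by following the gradient flow from $q$. This
proves the first claim. It implies that $Z$ concentrates on $\argmin G$. The second
claim now follows from $\E e_0\to0$ and Step~1. \qed

\appendix

\section{Analytic energies}\label{app:an}

\begin{proof}[Proof of Proposition~\ref{prop:an}]
We may assume that the kernels are symmetric. Then
\[
v(m,x)=\sum_in_i\,\partial_i\Phi(\cdots)\,
\bigl\langle k_i(x,\cdot),m^{\otimes(n_i-1)}\bigr\rangle,
\]
and Assumption~\ref{as:reg} follows from the bounds on the $k_i$. This formula also
defines an analytic map from $L^1(\gamma)$ to $C^1_b(\R^d)$, if we identify
measures with their densities.

For $u\in C^1_b$, let $\gamma_u\propto e^{-2u}\gamma$ and
$\mathcal T(u)=v(\gamma_u,\cdot)$. The map $\mathcal T$ is analytic on $C^1_b$. Its
derivative is compact, because it factors through the compact embedding
$C^1_b\subset L^1(\gamma)$. The maps $m\mapsto v(m,\cdot)$ and $u\mapsto\gamma_u$ are
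mutually inverse Lipschitz bijections between $\cC$ and the fixed points of
$\mathcal T$.

By Lyapunov--Schmidt reduction, the fixed points near a given one form the image,
under an analytic embedding, of a real analytic subset of a finite-dimensional
ball. A compact semianalytic set has finitely many connected components, and two
points in the same component are joined by a rectifiable arc within it
\cite[Section~6]{BM}. Hence the classes of points of $\cC$ that can be joined by
rectifiable arcs in $\cC$ are relatively open. Since $\cC$ is compact, these classes
are compact and finite in number.
\end{proof}

\section{Existence of an admissible map}\label{app:adm}

The definition of $\hat m_z$ gives the identity
\begin{equation}\label{eq:breg}
\cF_z(m')-\cF_z(m)=\tfrac12H(m'|\hat m_z)-\tfrac12H(m|\hat m_z)
+\tfrac12|\langle\ell,m'-m\rangle|^2+\mathcal R,
\end{equation}
where $\mathcal R=F_0(m')-F_0(m)-\langle v(m,\cdot),m'-m\rangle$. By
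Assumption~\ref{as:reg}, $|\mathcal R|\le L\,\sd(m,m')^2$. It is therefore enough to
find $\ell$ such that, for all $z$, $m$ and $m'$,
\begin{equation}\label{eq:goal}
L\,\sd(m,m')^2\le\tfrac12|\langle\ell,m'-m\rangle|^2
+\tfrac14H(m|\hat m_z)+\tfrac14H(m'|\hat m_z).
\end{equation}
The difficulty is that $z$ is unbounded, so the tilt by $z\cdot\ell$ might move the
mass to a region that $\ell$ does not resolve. Centering the components of $\ell$
prevents this.

Fix a small $\eps>0$. Choose finitely many disjoint closed cubes $D_j$ of diameter
at most $\eps$, such that the complement $O$ of their union has $\gamma(O)\le\eps$.
Choose functions $\phi_j\in C_c^\infty(\R^d;[0,1])$ with disjoint supports, such that
$\phi_j=1$ on $D_j$ and
$\gamma(\operatorname{supp}\phi_j\setminus D_j)\le\eps\gamma(D_j)$. Let $\mathcal H$
be the space of functions $h=\sum_ja_j\phi_j$ with $\langle h,\gamma\rangle=0$. We
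take for $\ell$ a basis of $\mathcal H$, multiplied by a constant so large that
\[
|\langle h,m'-m\rangle|\le\eps|\langle\ell,m'-m\rangle|
\qquad\text{for all }h\in\mathcal H\text{ with }|h|\le1 .
\]

For any $h\in\mathcal H$, Jensen's inequality gives $\langle e^h,\gamma\rangle\ge1$.
Also $e^h\le1+e^{a_j}$ on the support of $\phi_j$. Hence
\[
\int_Oe^h\dd\gamma\le\gamma(O)+\eps\sum_je^{a_j}\gamma(D_j)
\le2\eps\langle e^h,\gamma\rangle .
\]
As $\hat m_z\propto e^{h-2v(m,\cdot)}\gamma$ for some $h\in\mathcal H$, we obtain
$\hat m_z(O)\le\rho:=2\eps e^{4\|v\|_\infty}$ for all $m$ and $z$.

The weighted Pinsker inequality of Bolley and Villani \cite{BV} states that, for
$w\ge0$ and probability measures $\nu$, $\nu'$,
\[
\int w\dd|\nu-\nu'|\le\sqrt2\,\bigl(1+\log\langle e^{w^2},\nu'\rangle\bigr)^{1/2}
H(\nu|\nu')^{1/2}.
\]
With $\nu'=\hat m_z$ and $w=\sqrt{\log(1/\rho)}\,\mathbf 1_O$, it yields
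$|\nu-\hat m_z|(O)\le2\bigl(H(\nu|\hat m_z)/\log(1/\rho)\bigr)^{1/2}$.

Now let $f$ be a test function in the definition of $\sd$, and pick $x_j\in D_j$.
After subtracting from $f$ a weighted average of the values $f(x_j)$, we have
$h=\sum_jf(x_j)\phi_j\in\mathcal H$, with $|h|\le1$ and
$|f-h|\le\eps+2\cdot\mathbf 1_O$. Writing $m'-m=(m'-\hat m_z)-(m-\hat m_z)$ in the
term $\langle f-h,m'-m\rangle$, we get
\[
\sd(m,m')\le\eps|\langle\ell,m'-m\rangle|
+\Bigl(2\eps+\frac4{\sqrt{\log(1/\rho)}}\Bigr)
\Bigl(H(m|\hat m_z)^{1/2}+H(m'|\hat m_z)^{1/2}\Bigr).
\]
For $\eps$ small enough, this implies \eqref{eq:goal}. \qed

\end{document}
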